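\documentclass[10pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sch}{\mathscr{S}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Sop}{\mathcal{S}}
\newcommand{\ind}{\mathbf{1}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{\Large\textbf{Approximation of the three-dimensional Keller-Segel equation\\ through blow-up by moderately interacting particles}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
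We prove a mean-field limit for the Keller-Segel equation in $\R^3$ which continues to hold after blow-up. The particles are Brownian and attract each other through the Newtonian force, mollified by the Yukawa kernel at scale $N^{-\alpha}$, with $0<\alpha\le 10^{-3}$. For every sensitivity, every radially decreasing Schwartz initial density and every time horizon, the empirical measure converges almost surely to the minimal measure solution, including the Dirac mass that this solution may form.

The main tool is a linear stability theorem for all radially decreasing solutions, whose constants depend neither on the mollification scale, nor on the sensitivity, nor on time. Perturbations of spherical degree at least two admit an explicit Lyapunov functional, and those of degree one obey a maximum principle.
\end{abstract}

\section{Introduction}

We study the parabolic-elliptic Keller-Segel equation
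\begin{equation}\label{eq:KS}
\partial_t u=\Delta u-\nabla\cdot(u\,K\ast u),\quad t>0,\ x\in\R^3,\qquad K(x)=-\frac{\chi}{4\pi}\frac{x}{|x|^3},
\end{equation}
where $\chi>0$ and the initial condition $u_0$ is a probability density. We approximate it by the moderately interacting particle system
\begin{equation}\label{eq:IPS}
dX^{i,N}_t=\frac1N\sum_{k=1}^N (K\ast V^N)(X^{i,N}_t-X^{k,N}_t)\,dt+\sqrt2\,dW^i_t,\qquad V^N(x)=N^{3\alpha}V(N^\alpha x),
\end{equation}
driven by independent Brownian motions, with empirical measure $\mu^N_t=\frac1N\sum_i\delta_{X^{i,N}_t}$. The classical solution of \eqref{eq:KS} may blow up at a finite time $T^*$, whereas the particles exist for all times. Olivera, Richard and Toma\v sevi\'c \cite{ORT} proved, on the torus, that $\mu^N$ converges almost surely on $[0,T]$ for each $T<T^*$. Our aim is to find out what the particles do after $T^*$.

We take for $V$ the Yukawa kernel $e^{-|x|}/(4\pi|x|)$, which yields the Bopp-Podolsky regularisation of the Newtonian potential, and we let $u_0$ be radially decreasing. Equation \eqref{eq:KS} then has a minimal global continuation
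\[
\mu_t=m(t)\,\delta_0+\bar u_t(x)\,dx .
\]
The mass $m(t)$ is nondecreasing, and it becomes positive in finite time if $\chi$ is large (Proposition~\ref{prop:limit}). Our main result, Theorem~\ref{th:main}, states that for $0<\alpha\le10^{-3}$, \emph{every} $\chi>0$ and \emph{every} $T>0$,
\begin{equation}\label{eq:intro}
\lim_{N\to\infty}\ \sup_{t\in[0,T]}\|\mu^N_t-\mu_t\|_0=0\quad a.s.,
\end{equation}
where $\|\cdot\|_0$ is the Kantorovich-Rubinstein norm. The error is at most $N^{-1/16}$ plus the deterministic bias due to the mollification. Nothing is assumed about the rate, the profile or the stability of the blow-up. We also prove that each particle follows the limiting diffusion until it reaches the origin, and that it is captured there if the Dirac mass is present (Proposition~\ref{prop:traj}).

Write $\eps=N^{-\alpha}$. Once the solution has concentrated, a Gr\"onwall argument loses a factor $\exp(C\eps^{-4}T)$, which is affordable only when $\eps^{-1}$ grows like a small power of $\log N$. An algebraic scaling requires a structural reason why the collapse does not amplify the fluctuations. There are two kinds of fluctuations to control.
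\begin{itemize}
\item The particle system is not radial, and no comparison principle is available without symmetry. We show that radially decreasing solutions $u$ are linearly stable under non-radial perturbations $f$ at all times (Theorem~\ref{th:linear}). In spherical degrees $\ell\ge2$ the quantity
\[
\int_{\R^3}\frac{|x|^2f^2}{|\nabla u|}\,dx
\]
is nonincreasing. In degree one, the dipole moment of $f$ in each centred ball stays dominated by that of a translation of $u$. Both statements are exact for every $\eps$ and $\chi$.
\item We have no useful bound on the growth of radial perturbations, and we do not look for one. Instead of comparing the particles with a fixed solution, we build a random radial profile which is forced to follow their spherical average. The forcing is so weak that the profile remains radially decreasing and stays between the solutions with mollification scales $2\eps$ and $\eps/2$. These two solutions have the same limit.
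\end{itemize}
The result has limitations. It concerns radially decreasing data, it uses the algebra of the Yukawa kernel, and we do not quantify the bias. The value $10^{-3}$ has not been optimised. What matters is that it is independent of $u_0$, $\chi$ and $T$.

\paragraph{Literature.} Moderate interaction goes back to Oelschl\"ager \cite{Oel} and M\'el\'eard and Roelly-Coppoletta \cite{MR}. The method of mollifying the empirical measure and estimating it through the PDE is taken from \cite{FLO,ORT0,ORT}. Algebraic cut-offs for attractive singular kernels are also treated in \cite{HL,CHJ}. All these works need a regular limit, so for \eqref{eq:KS} they stop before $T^*$. In the plane, the system without cut-off is studied in \cite{FJ,BJW,Tar,Tar2}. Also in the plane, measure solutions after blow-up are constructed in \cite{DS} and related to particles in \cite{HS}. That theory uses the boundedness of $(\nabla\psi(x)-\nabla\psi(y))\cdot K(x-y)$ for smooth $\psi$, which fails in $\R^3$. To our knowledge, \eqref{eq:intro} is the first mean-field limit with an algebraic cut-off that passes through a blow-up of \eqref{eq:KS}.

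The growth of a Dirac mass after collapse was described by Sire and Chavanis \cite{SC}. For radial measure solutions in dimension $d\ge3$ it was recently established by Fl\"uchter \cite{Flu}. Proposition~\ref{prop:limit} is a statement of the same kind, proved with the mass variable and subsolutions in the style of J\"ager and Luckhaus \cite{JL}, and we claim no novelty for it.

The radial stability of the explicit self-similar blow-up is due to Glogi\'c and Sch\"orkhuber \cite{GS} and its non-radial stability to Li and Zhou \cite{LZ}; see \cite{LSZ} for other profiles. These results concern particular solutions before $T^*$. As in \cite{LZ}, we treat degree one separately with the help of the translation mode. Theorem~\ref{th:linear} is a time-dependent analogue of the Antonov-Lebovitz theorem on the non-radial stability of stars \cite[Chapter 5]{BT}. Dividing by a positive solution is the idea behind generalised relative entropies \cite{MMP}, and our forcing resembles the nudging used in data assimilation \cite{AOT}.

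\paragraph{Plan of the paper.} Section~\ref{sec:prelim} fixes the notations and gathers elementary lemmas. Section~\ref{sec:linear} contains the linear stability theorem. In Section~\ref{sec:particles} we describe the limit and the forced profiles, prove the convergence theorem and deduce the convergence of trajectories. Appendix~\ref{app:noise} bounds the stochastic terms, and Appendix~\ref{app:limit} constructs the minimal solution.

\section{Notations and preliminaries}\label{sec:prelim}

\subsection{Notations and definitions}

\begin{itemize}[leftmargin=*]
\item We write $r=|x|$, $\hat x=x/r$, $\langle r\rangle=(1+r^2)^{1/2}$ and $B_a=\{r<a\}$. Integrals without a domain are over $\R^3$, $\|\cdot\|_p$ is the $L^p$ norm and $\Sch$ is the Schwartz space. The norm $\|\nu\|_0$ is the supremum of $\int\psi\,d\nu$ over $1$-Lipschitz $\psi$ with $|\psi|\le1$. ``Decreasing'' is meant in the wide sense. Constants $c,C>0$ may depend on $u_0$, $\chi$ and $T$, but never on $\eps$ or $N$ unless stated.

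\item Radial functions are identified with their profiles and may be regarded as functions on $\R^n$, where the Laplacian reads $\Delta_n=\partial_r^2+\frac{n-1}r\partial_r$. The operator $(1-\eps^2\Delta_n)^{-1}$ is a convolution with a positive, exponentially decaying probability density on $\R^n$. For $n=5$ we denote it by $R_\eps$.

\item Let $V_\eps=\eps^{-3}V(\cdot/\eps)$ and $\tilde f=V_\eps\ast f$, so that $f=\tilde f-\eps^2\Delta\tilde f$. With $G=1/(4\pi r)$, set
\[
G_\eps=G\ast V_\eps=G-\eps^2V_\eps,\qquad K_\eps=K\ast V_\eps=\chi\nabla G_\eps,\qquad K_\eps(0):=0 .
\]
From $G_\eps=(1-e^{-r/\eps})/(4\pi r)$ we get $|K_\eps|\le C\min(\eps^{-2},r^{-2})$ and $|\nabla K_\eps|\le C\eps^{-2}r^{-1}$. Hence
\begin{equation}\label{eq:osc}
|K_\eps(z)-K_\eps(z')|\le C\eps^{-2}\min(1,\eta/|z|)\quad\text{if }|z-z'|\le2\eta .
\end{equation}

\item Let $\F_\eps(u)=\Delta u-\nabla\cdot(u\,K_\eps\ast u)$. To a radial function $u$ we attach
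\[
M=M[u]=\int_0^ru(a)a^2\,da,\quad \tilde M=M[\tilde u],\quad b=\chi\tilde M/r^2,\quad h=-\partial_ru,\quad \tilde h=-\partial_r\tilde u .
\]
Then $K_\eps\ast u=-b\hat x$, $\nabla\cdot(b\hat x)=\chi\tilde u$ and $\F_\eps(u)=\Delta u+b\,\partial_ru+\chi u\tilde u$. Differentiating,
\begin{equation}\label{eq:hdot}
\dot h:=-\partial_r\F_\eps(u)=\Big[\Delta h-\frac{2h}{r^2}\Big]+\Big[b\,\partial_rh-\frac{2bh}r+\chi\tilde uh\Big]+\chi\big[\tilde uh+u\tilde h\big].
\end{equation}
Moreover $h=\tilde h-\eps^2(\Delta\tilde h-2\tilde h/r^2)$, that is, $\tilde h/r=R_\eps(h/r)$. So $\tilde h>0$ for $r>0$ when $u$ is a radially decreasing probability density. In that case we also have $\int rh=3$ and $\int h/r^2=4\pi u(0)$.

\item The \emph{degree} of a function refers to its expansion in spherical harmonics. The spherical average is denoted by $\Pi$, and $\Pi^\perp=1-\Pi$. We fix a radial probability density $\zeta\in C_c^\infty(B_1)$ and set $\zeta_\eta=\eta^{-3}\zeta(\cdot/\eta)$.
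\end{itemize}

\subsection{Preliminary lemmas}

\begin{lemma}\label{lem:max}
Let $z$ be a bounded radial $C^{1,2}$ function on $[t_1,t_2]\times\R^n$ such that
\[
\partial_tz\le\Delta_n z+B\,\partial_rz+\gamma z+P_tz ,
\]
where $B,\gamma$ are bounded and the $P_t$ are uniformly bounded positive linear operators on bounded continuous radial functions. If $z_{t_1}\le0$, then $z\le0$.
\end{lemma}
\begin{proof}
We have $P_tz\le C\sup z_t^+$. The usual maximum principle gives $\sup z_t^+\le C\int_{t_1}^t\sup z_s^+\,ds$, and Gr\"onwall's lemma concludes.
\end{proof}

\begin{lemma}\label{lem:FP}
Let $\eps\le1$ and let $B$ be a vector field on $[0,T]\times\R^3$ with $|B|\le C\eps^{-2}$. The propagator $U_{s,t}$ of $\partial_tw=\Delta w-\nabla\cdot(wB)$ is a contraction on $L^1$, and
\[
\|U_{s,t}\nabla\cdot F\|_1\le C\eps^{-2}(t-s)^{-1/2}\|F\|_1 .
\]
If $u$ is a bounded solution of $\partial_tu=\Delta u-\nabla\cdot(uB)+g$ starting from $u_0$, with $\|u_t\|_1\le1$ and $|g|\le C$, then $\|u_t\|_\infty\le C\eps^{-6}$.
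\end{lemma}
\begin{proof}
The contraction property is classical. On time intervals of length $\theta=c\eps^4$, the drift term in Duhamel's formula can be absorbed. This gives the bound $C(t-s)^{-1/2}\|F\|_1$ for $t-s\le\theta$, and contraction covers longer times. It also gives $\|u_t\|_\infty\le C(\|u_0\|_\infty+\theta^{-3/2}+\theta)+\frac12\sup_s\|u_s\|_\infty$.
\end{proof}

\begin{lemma}\label{lem:radial}
Let $u\in C^1([0,\tau];\Sch)$ be a radial solution of $\partial_tu=\F_\eps(u)+\nabla\cdot J$, with $J=j(t,r)\hat x$ smooth in space. Then $k=h/r$ and $q=M/r^3$ are smooth bounded functions on $\R^5$, $u=3q+r\partial_rq$, and
\begin{align}
\partial_tk&=\Delta_5k+b\,\partial_rk+(2\chi\tilde u-b/r)k+\chi u\,R_\eps k-r^{-1}\partial_r\nabla\cdot J,\label{eq:k}\\
\partial_tq&=\Delta_5q+\chi(3q+r\partial_rq)\,R_\eps q+j/r,\label{eq:q}\\
R_{\eps'}q-R_\eps q&=(\eps^2-\eps'^2)\,R_{\eps'}R_\eps k .\label{eq:gap}
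\end{align}
Let $q_1,q_2$ come from two paths of radial probability densities $u_1,u_2\in C^1([0,\tau];\Sch)$ with the same initial value. If $q_1$ is a subsolution and $q_2$ a supersolution of \eqref{eq:q} with $j=0$, then $q_1\le q_2$.
\end{lemma}
\begin{proof}
Equation \eqref{eq:k} is \eqref{eq:hdot} divided by $r$. Equation \eqref{eq:q} follows from $\partial_tM=r^2(\partial_ru+bu+j)$, $\Delta_5q=-k$ and $\tilde M=r^3R_\eps q$. Formula \eqref{eq:gap} is the resolvent identity. Finally $z=q_1-q_2$ satisfies $\partial_tz\le\Delta_5z+\chi(R_\eps q_1)(3z+r\partial_rz)+\chi u_2R_\eps z$. As $rR_\eps q_1$ is bounded, Lemma~\ref{lem:max} applies.
\end{proof}

\section{Stability under non-radial perturbations}\label{sec:linear}

\subsection{Setting and statement}

In this section $\eps>0$ and $\chi>0$ are arbitrary. The linearisation of $\F_\eps$ at a radial density $u$ is
\begin{equation}\label{eq:A}
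\begin{split}
\A f&=\Delta f-\nabla\cdot(f\,K_\eps\ast u)-\nabla\cdot(u\,K_\eps\ast f)\\
&=\Delta f+\nabla\cdot(fb\hat x)+\chi\,(u\tilde f+h\,\partial_r\phi),\qquad \phi=G_\eps\ast f .
\end{split}
\end{equation}
It commutes with rotations, so it preserves each degree. We consider a path $u\in C^1([t_1,t_2];\Sch)$ of radially decreasing probability densities such that, for some $\Lambda\ge0$,
\begin{equation}\label{eq:approx}
\partial_th\ge\dot h-\Lambda h .
\end{equation}
Solutions of $\partial_tu=\F_\eps(u)$ satisfy this with $\Lambda=0$. Since $K_\eps$ is bounded, the equation $\partial_tf=\A f$ is well posed in $L^1$ and in $\Sch$, and the backward adjoint equation is well posed in $C_b^\infty$.

\begin{theorem}\label{th:linear}
Assume \eqref{eq:approx} and let $f\in C^1([t_1,t_2];\Sch)$ solve $\partial_tf=\A f$.
\begin{enumerate}[label=(\roman*)]
\item If $f$ contains only degrees $\ell\ge2$, then, with the convention $0/0=0$,
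\[
\int\frac{r^2f_t^2}{h_t}\le e^{\Lambda(t-t_1)}\int\frac{r^2f_{t_1}^2}{h_{t_1}} .
\]
\item If $f=g(t,r)\hat x_1$, set $D=\int_0^rg\,a^3da$ and $H=\int_0^rh\,a^3da$. Then $|D_{t_1}|\le H_{t_1}$ implies $|D_t|\le e^{\Lambda(t-t_1)}H_t$.
\end{enumerate}
\end{theorem}

We will use the theorem in the following form.

\begin{corollary}\label{cor:field}
If $f$ solves $\partial_tf=\A f$ with $f_{t_1}\in\Sch$, $\Pi f_{t_1}=0$ and $|f_{t_1}|\le h_{t_1}\ind_{B_3}$, then
\[
\|K_\eps\ast f_t\|_\infty\le Ce^{\Lambda(t-t_1)}\big(\eps^{-2}\|u_t\|_\infty^{1/2}+\|\tilde u_t\|_\infty\big).
\]
\end{corollary}

\subsection{Degrees at least two}

\begin{lemma}\label{lem:static}
Let $u\in\Sch$ be a radially decreasing probability density and let $\psi\in C_b^\infty$ contain only degrees $\ell\ge2$. Then
\[
2\int\frac{h\psi}{r^2}\,\A^*\psi\le\int\frac{\dot h\,\psi^2}{r^2}.
\]
\end{lemma}

\begin{proof}
Set $\xi=\psi/r^2$ and $f=h\xi$. Since $\psi$ vanishes to second order at the origin, $\xi$ is bounded and $r^2\xi^2\in W^{2,\infty}$. The function $f$ is Lipschitz, decays rapidly and contains only degrees $\ell\ge2$. These properties justify the integrations by parts below. The left-hand side equals
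\[
2\int f\Delta\psi-2\int fb\,\partial_r\psi+2\chi\int\psi\,(u\tilde f+h\,\partial_r\phi).
\]
We compare these three terms with the three brackets of \eqref{eq:hdot}. We will use twice that a function $v$ of degrees $\ell\ge2$ satisfies, on each centred sphere,
\begin{equation}\label{eq:poincare}
\int_{\partial B_r}r^2|\nabla v|^2\ge6\int_{\partial B_r}v^2 .
\end{equation}

\paragraph{Step 1: diffusion and transport.} We have $2\xi\Delta(r^2\xi)-\Delta(r^2\xi^2)=6\xi^2-2r^2|\nabla\xi|^2$. By \eqref{eq:poincare},
\[
2\int f\Delta\psi-\int r^2\xi^2\Big[\Delta h-\frac{2h}{r^2}\Big]=\int h\,\big(8\xi^2-2r^2|\nabla\xi|^2\big)\le0 .
\]
The transport term equals the second bracket exactly:
\[
-2\int fb\,\partial_r\psi=\int\psi^2\,\nabla\cdot\Big(\frac h{r^2}\,b\hat x\Big)=\int r^2\xi^2\Big[b\,\partial_rh-\frac{2bh}r+\chi\tilde uh\Big].
\]
It remains to show that $I_1+I_2\le0$, where
\[
I_1=2\int r^2f\,\partial_r\phi,\qquad I_2=\int r^2\big[u\,(2\xi\tilde f-\tilde h\xi^2)-\tilde u\,h\xi^2\big].
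\]

\paragraph{Step 2: $I_1\le4\eps^2\int r\tilde f^2$.} Let $Y=r^2\partial_r$ and $L=x\times\nabla$. The field $rx$ has divergence $4r$ and gradient $r(\mathrm{Id}+\hat x\otimes\hat x)$. Integrating by parts, we obtain the Rellich identities
\[
\int v\,Yv=-2\int rv^2,\qquad \int\Delta v\,Yv=\int r\big(|\nabla v|^2-|\partial_rv|^2\big)=\int\frac{|Lv|^2}r=:Q(v).
\]
They apply to $\tilde f$. The second one also applies to $\varphi=G\ast f$, because $f$ has zero mass and zero dipole moment, so that $\nabla\varphi=O(r^{-4})$. Now $\phi=\varphi-\eps^2\tilde f$ and $f=-\Delta\varphi=\tilde f-\eps^2\Delta\tilde f$. Therefore
\[
\tfrac12I_1=\int fY\varphi-\eps^2\int fY\tilde f=2\eps^2\int r\tilde f^2-\big[Q(\varphi)-Q(\eps^2\tilde f)\big].
\]
As $\varphi=\phi+\eps^2\tilde f$, $\tilde f=-\Delta\phi$ and $L$ commutes with $\Delta$,
\[
Q(\varphi)-Q(\eps^2\tilde f)=Q(\phi)+2\eps^2\sum_{i=1}^3\int\frac1r\,L_i\phi\,(-\Delta L_i\phi).
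\]
This is nonnegative, because $\int r^{-1}v(-\Delta v)=\int r^{-1}|\nabla v|^2+2\pi v(0)^2$.

\paragraph{Step 3: $I_2\le-4\eps^2\int r\tilde f^2$.} For $\delta>0$, put $\tilde h_\delta=\tilde h+\delta r$, $\theta=\tilde f/\tilde h_\delta$ and $e=\tilde h_\delta\theta^2$. Completing squares,
\[
2\xi\tilde f-\tilde h\xi^2\le e+\delta r\xi^2,\qquad h\xi^2\ge2\theta f-(h+\delta r)\theta^2 .
\]
We insert $f=(1-\eps^2\Delta)(\tilde h_\delta\theta)$ and $h+\delta r=\tilde h_\delta-\eps^2(\Delta\tilde h_\delta-2\tilde h_\delta/r^2)$ in the second inequality. Using $2\theta\Delta(\tilde h_\delta\theta)-\theta^2\Delta\tilde h_\delta=\Delta e-2\tilde h_\delta|\nabla\theta|^2$, we find
\[
h\xi^2\ge e-\eps^2\Big(\Delta e+\frac{2e}{r^2}-2\tilde h_\delta|\nabla\theta|^2\Big).
\]
Since $u=\tilde u-\eps^2\Delta\tilde u$ and $\Delta(r^2\tilde u)-r^2\Delta\tilde u=6\tilde u-4r\tilde h$, it follows that
\[
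I_2\le\delta\int r^3u\xi^2+\eps^2\int\tilde u\,\tilde h_\delta\big(8\theta^2-2r^2|\nabla\theta|^2\big)-4\eps^2\int r\,\frac{\tilde h}{\tilde h_\delta}\,\tilde f^2 .
\]
The middle term is nonpositive by \eqref{eq:poincare}. Letting $\delta\to0$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:linear}(i)]
Let $\psi_t\in C_c^\infty$ contain only degrees $\ell\ge2$, and solve $\partial_s\psi_s=-\A^*\psi_s$ for $s\le t$. By Lemma~\ref{lem:static} and \eqref{eq:approx}, $\mathcal E(s)=\int h_s\psi_s^2/r^2$ satisfies $\mathcal E'\ge-\Lambda\mathcal E$. Hence
\[
\Big(\int f_t\psi_t\Big)^2=\Big(\int f_{t_1}\psi_{t_1}\Big)^2\le\mathcal E(t_1)\int\frac{r^2f_{t_1}^2}{h_{t_1}}\le e^{\Lambda(t-t_1)}\int\frac{h_t\psi_t^2}{r^2}\int\frac{r^2f_{t_1}^2}{h_{t_1}} .
\]
By orthogonality, the resulting inequality extends to all $\psi_t\in C_c^\infty$. The claim follows by duality.
\end{proof}

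\begin{remark}
In dimension $d$, the weight which makes the transport term cancel is $r^{d-1}$. Step 1 then requires $\ell(\ell+d-2)\ge(d-1)^2$. This holds for all $\ell\ge2$ when $d=3$, and fails for $\ell=2$ when $d\ge4$.
\end{remark}

\subsection{Degree one}

\begin{proof}[Proof of Theorem~\ref{th:linear}(ii)]
\emph{Step 1: the equation for $D$.} Write $\tilde f=\tilde g\,\hat x_1$ and $\phi=\Phi\,\hat x_1$, and define $\tilde D,\tilde H$ from $\tilde g,\tilde h$. In degree one the Laplacian acts on profiles as $g\mapsto r^{-3}(r^4(g/r)')'$. This gives
\begin{equation}\label{eq:Phi}
D=\tilde D-\eps^2\Big(\tilde D''-\frac4r\tilde D'\Big),\qquad r^3\Phi'-r^2\Phi=-\tilde D,\qquad\Phi=r\int_r^\infty\frac{\tilde D}{a^4}\,da .
\end{equation}
Also $\tilde H=3\tilde M-r^3\tilde u$, so that $(b/r)'=-\chi\tilde H/r^4$. We multiply the profile of \eqref{eq:A} by $a^3$ and integrate over $(0,r)$. The Laplacian contributes $D''-4D'/r$, and the other terms are
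\begin{align*}
\int_0^ra\,(a^2bg)'\,da&=bD'-\int_0^r\frac ba\,D'\,da=bD'-\frac brD-\chi\int_0^r\frac{\tilde HD}{a^4}\,da,\\
\int_0^ra^3(u\tilde g+h\Phi')\,da&=u\tilde D+\int_0^rh\,(\tilde D+a^3\Phi')\,da=u\tilde D+\int_0^rh\,a^2\Phi\,da .
\end{align*}
Thus
\begin{equation}\label{eq:D}
\partial_tD=D''+\Big(b-\frac4r\Big)D'-\frac brD+\chi\,\mathcal PD,\qquad \mathcal PD=u\tilde D+\int_0^r\Big(h\,a^2\Phi-\frac{\tilde HD}{a^4}\Big)da .
\end{equation}
Let $\mathcal X$ be the space of functions with $|D|\le Cr^5\langle r\rangle^{-5}$. The first identity in \eqref{eq:Phi} says that $\tilde D/r^5=(1-\eps^2\Delta_7)^{-1}(D/r^5)$. So $D\mapsto\tilde D$ extends to a bounded positive operator on $\mathcal X$, symmetric for the measure $r^{-4}dr$. Since $H,\tilde H\in\mathcal X$ and $|\Phi|\le Cr$, the operator $\mathcal P$ is bounded on $\mathcal X$.

\smallskip
\emph{Step 2: $\mathcal P$ is positive.} Let $D\ge0$. Write $H=\int_0^\infty h(a)H_a\,da$ with $H_a=a^3\ind_{(a,\infty)}$, and $u(r)=\int_r^\infty h(a)\,da$. By symmetry, $a^2\Phi(a)=\int_0^\infty\tilde H_aD\,y^{-4}dy$. Hence
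\[
\mathcal PD(r)=\int_0^rh(a)\int_r^\infty\frac{\tilde H_aD}{y^4}\,dy\,da+\int_r^\infty h(a)\Big[\tilde D(r)-\int_0^r\frac{\tilde H_aD}{y^4}\,dy\Big]da .
\]
The first term is nonnegative. For the second, let $Z$ be the image of $D\ind_{(0,r)}$ under $D\mapsto\tilde D$, so that $0\le Z\le\tilde D$. On $(r,\infty)$, $Z$ solves $\eps^2(Z''-4Z'/y)=Z$ and tends to $0$. It has no positive local maximum there, so it is decreasing. For $a>r$, symmetry now gives
\[
\int_0^r\frac{\tilde H_aD}{y^4}\,dy=a^3\int_a^\infty\frac{Z}{y^4}\,dy\le\frac{Z(r)}3\le\tilde D(r).
\]

\emph{Step 3: comparison.} In terms of $\langle r\rangle^5D/r^5$, a smooth bounded radial function on $\R^7$, equation \eqref{eq:D} has the form considered in Lemma~\ref{lem:max}. Translation invariance gives $\A(h\hat x_1)=\dot h\,\hat x_1$. By \eqref{eq:approx}, $e^{\Lambda(t-t_1)}H$ is therefore a supersolution of \eqref{eq:D}, and we compare it with $\pm D$.
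\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:field}]
Decompose $f=\sum_{i=1}^3g_i\hat x_i+f^{\ge2}$. At time $t_1$ we have $|g_i|\le3h$ and $\int r^2(f^{\ge2})^2/h\le\int_{B_3}r^2h\le9$. Part (i) and the Cauchy-Schwarz inequality give $\|f^{\ge2}_t\|_1\le Ce^{\Lambda(t-t_1)}\|u_t\|_\infty^{1/2}$, and we use $|K_\eps|\le C\eps^{-2}$. For each component of degree one, part (ii) gives $|\tilde D|\le3e^{\Lambda(t-t_1)}\tilde H$. By \eqref{eq:Phi},
\[
|\Phi'|+\frac{|\Phi|}r\le Ce^{\Lambda(t-t_1)}\Big(\frac{\tilde H}{r^3}+\int_r^\infty\frac{\tilde H}{a^4}\,da\Big)\le Ce^{\Lambda(t-t_1)}\frac{\tilde M}{r^3}\le Ce^{\Lambda(t-t_1)}\|\tilde u_t\|_\infty .\qedhere
\]
\end{proof}

\section{The particle system}\label{sec:particles}

\subsection{Setting and preliminaries}

We work under the following assumption.

\medskip
\noindent$(\mathbf A)$\quad $\chi>0$, $0<\alpha\le10^{-3}$, and $u_0\in\Sch$ is a radially decreasing probability density. The initial positions $X^{i,N}_0=X^i_0$ are i.i.d.\ with density $u_0$ and independent of the Brownian motions.
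\medskip

With $\eps=N^{-\alpha}$ we have $K\ast V^N=K_\eps$. This kernel is bounded, so \eqref{eq:IPS} has a unique strong solution \cite{Ver}. We set $u^N=V^N\ast\mu^N$.

Let $u^\eps$ be the global solution of $\partial_tu=\F_\eps(u)$ starting from $u_0$, and let $M^\eps=M[u^\eps]$. For radial solutions, \eqref{eq:KS} takes the form
\begin{equation}\label{eq:M}
\partial_tM=\partial_r^2M-\frac2r\,\partial_rM+\chi\,\frac{M\,\partial_rM}{r^2}\quad(r>0),\qquad M(0,\cdot)=M[u_0].
\end{equation}
By a solution of \eqref{eq:M} we mean a bounded nonnegative function, continuous for $t\ge0$, $r>0$, which solves the equation classically for $t,r>0$. No condition is imposed at $r=0$. The next result is proved in Appendix~\ref{app:limit}.

\begin{proposition}\label{prop:limit}
\begin{enumerate}[label=(\roman*)]
\item Each $u^\eps_t$ is radially decreasing. As $\eps\downarrow0$, $M^\eps$ increases to the smallest solution $\bar M$ of \eqref{eq:M}, locally uniformly in $t\ge0$, $r>0$. We have $4\pi\bar M(t,r)=\mu_t(B_r)$ for a weakly continuous path of probability measures $\mu_t=m(t)\delta_0+\bar u_t\,dx$, with $\bar u_t$ radially decreasing. Moreover
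\[
\omega_T(\eps):=\sup_{t\le T}\,4\pi\int_0^\infty(\bar M-M^\eps)(t,r)\,dr\longrightarrow0 .
\]
\item For $t<T^*$, $\mu_t$ is the bounded classical solution of \eqref{eq:KS}.
\item The function $m$ is nondecreasing. If $L:=\chi\bar M(t,r_0)\ge48r_0$, then $m(t+2r_0^3/L)\ge\frac12\mu_t(B_{r_0})$. In particular, for each $u_0$ a Dirac mass forms when $\chi$ is large.
\end{enumerate}
\end{proposition}

We now introduce the forced profiles. Fix $T>0$ and set $t_0=(4\chi\|u_0\|_\infty)^{-1}$.

\begin{definition}
Let $\tau\le T$. A radial mild solution $u\in C([0,\tau];L^1)$ of $\partial_tu=\F_\eps(u)+\nabla\cdot J$ starting from $u_0$ is \emph{admissible} if $J=j(t,r)\hat x$ is continuous in time with values in $C_c^\infty(B_3)$, vanishes for $t\le t_0$, and satisfies $\|J_t\|_{C^3}\le\eps^6$.
\end{definition}

Such a solution belongs to $C^1([0,\tau];\Sch)$. Indeed its drift is bounded, and weighted norms of its derivatives are estimated inductively by Duhamel's formula, using $\nabla^n(K_\eps\ast u)=K_\eps\ast\nabla^nu$.

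\begin{lemma}\label{lem:adm}
For $\eps$ small enough, every admissible $u$ is a path of radially decreasing probability densities with the following properties.
\begin{enumerate}[label=(\alph*)]
\item $\|u_t\|_\infty\le C\eps^{-6}$, $\|\tilde u_t\|_\infty\le C\eps^{-4}$ and $\|\nabla u_t\|_1+\sup_y\int u_t(x)|x-y|^{-1}dx\le C\eps^{-2}$. Moreover $u+|\nabla u|\le C$ wherever $t\le2t_0$ or $r\ge1$.
\item For $t\ge t_0$ we have $h\ge c\,\eps^3r$ on $B_4$, and \eqref{eq:approx} holds with $\Lambda=1$.
\item $M^{2\eps}\le M[u]\le M^{\eps/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: upper bounds while $u\ge0$.} Mass is conserved, so Lemma~\ref{lem:FP} gives $\|u\|_\infty\le C\eps^{-6}$. It follows that $\int u(x)|x-y|^{-1}dx\le C\|u\|_\infty^{1/3}\le C\eps^{-2}$. Since $V_\eps\le\eps^{-2}G$, we get $b/r\le C\|\tilde u\|_\infty\le C\eps^{-4}$. On $[0,2t_0]$, comparison with the equation $y'=\chi y^2+C\eps^6$ gives $u\le3\|u_0\|_\infty$. On this interval $b$ and $b/r$ are then bounded, and so is $\nabla u$ by Duhamel's formula.

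\smallskip
\emph{Step 2: the time $t_0$.} On $[0,t_0]$ we have $u=u^\eps$. By \eqref{eq:k}, the function $k=h/r\ge0$ is a supersolution of $\partial_tk=\Delta_5k+b\,\partial_rk-Ck$, with $b$ bounded uniformly in $\eps$. The fundamental solution of such an equation has a Gaussian lower bound which depends only on the size of the coefficients \cite{Aro}. As $k_0\not\equiv0$, we obtain $k_{t_0}\ge c$ for $r\le5$.

\smallskip
\emph{Step 3: a barrier.} Let $\mathcal D=\Delta_5+b\,\partial_r-b/r$ and $\sigma=(r^2+\eps^6)^{1/2}$. As long as $u\ge0$, Step 1 gives
\[
\mathcal D\sigma=\frac4\sigma+\frac{\eps^6}{\sigma^3}-\frac br\,\frac{\eps^6}\sigma\ge\frac{4-C\eps^2}{\sigma}\ge0 .
\]
Let $\vartheta$ be a $C^2$ function, equal to $1$ on $[0,4]$, positive on $[0,5)$ and equal to $(5-r)_+^3$ near and beyond $5$. For $r\ge4$ the coefficient $b$ is bounded and $\vartheta''-C|\vartheta'|\ge-C'\vartheta$. Hence $\mathcal D(\sigma\vartheta)\ge-C_0\sigma\vartheta$ everywhere. Set $\underline k=c_0e^{-(C_0+1)t}\sigma\vartheta$, with $c_0$ so small that $\underline k\le k$ at time $t_0$. Then
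\[
(\partial_t-\mathcal D)\underline k\le-\underline k\le-c\,\eps^3\ind_{B_3},\qquad\text{while}\qquad|r^{-1}\partial_r\nabla\cdot J|\le C\eps^6\ind_{B_3}.
\]
The remaining terms of \eqref{eq:k}, evaluated at $\underline k$, are nonnegative. By Lemma~\ref{lem:max}, $k\ge\underline k$ as long as $u\ge0$. This implies $u\ge\int_3^4a\underline k\,da\ge c$ on $\overline B_3$.

Conversely, as long as $u>0$ on $\overline B_3$, we have $u\ge0$ everywhere, by the maximum principle outside $B_3$ where $J=0$. By continuity, both properties hold up to time $\tau$. So $u$ is radially decreasing and $h\ge c\,\eps^3r$ on $B_4$. Since $\partial_th-\dot h=-\partial_r\nabla\cdot J\ge-C\eps^6r\ind_{B_3}\ge-h$, we have proved (b).

To finish (a), note that $\|\nabla u\|_1=2\int u/r$. For $r\ge\frac12$, the functions $u$, $\tilde u$ and $b$ are bounded, by monotonicity and conservation of mass. Interior parabolic estimates then bound $\nabla u$ for $r\ge1$.

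\smallskip
\emph{Step 4: proof of (c).} Let $\eps'\in\{\eps/2,2\eps\}$. On $B_3$ and for $t\ge t_0$, we have $u\ge c$ and $R_{\eps'}R_\eps k\ge c\,\eps^3$. By \eqref{eq:gap}, $\chi u\,|R_{\eps'}q-R_\eps q|\ge c\,\eps^5\ge|j|/r$ there. Elsewhere $j=0$. So $q$ is a subsolution of the unforced equation \eqref{eq:q} with parameter $\eps/2$, and a supersolution of the one with parameter $2\eps$. Lemma~\ref{lem:radial} concludes.
\end{proof}

\subsection{Convergence}

\begin{theorem}\label{th:main}
Assume $(\mathbf A)$, let $T>0$, $p\ge1$ and write $\eps=N^{-\alpha}$. There are events $\Omega_N$ with $\PP(\Omega_N^c)\le C_pN^{-p}$ on which the following holds. There is a random path $(u_t)_{t\le T}$ of radially decreasing probability densities such that $M^{2\eps}\le M[u]\le M^{\eps/2}$ and
\begin{equation}\label{eq:main}
\sup_{t\le T}\Big(\|\mu^N_t-u_t\|_0+\|u^N_t-\tilde u_t\|_1+\|K_\eps\ast(\mu^N_t-u_t)\|_\infty\Big)\le N^{-1/16}.
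\end{equation}
Consequently, almost surely:
\begin{enumerate}[label=(\roman*)]
\item for $N$ large enough, $\displaystyle\sup_{t\le T}\|\mu^N_t-\mu_t\|_0\le N^{-1/16}+\omega_T(2N^{-\alpha})$, and this tends to $0$;
\item for every $\varrho>0$, $\displaystyle\ \sup_{t\le T}\Big(\|u^N_t-\bar u_t\|_{L^1(\{r>\varrho\})}+|\mu^N_t(B_\varrho)-\mu_t(B_\varrho)|\Big)\to0$.
\end{enumerate}
\end{theorem}

\begin{remark}
By (ii), the particles form a cluster of vanishing radius at the origin, which holds a fraction $m(t)$ of them. By (i) and exchangeability, the law of $(X^{1,N}_t,\dots,X^{n,N}_t)$ converges to $\mu_t^{\otimes n}$ for every $n$ and every $t\ge0$.
\end{remark}

The proof uses a splitting of the linearised operator. Fix a smooth function $\Theta(t,x)\in[0,1]$, radial in $x$, which vanishes if $t\le t_0$ or $r\ge2$, and equals $1$ if $t\ge2t_0$ and $r\le1$. With $\kappa=\eps^6$, set
\[
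\Sop w=-\nabla\cdot\zeta_\kappa\ast\big(\Theta\,u\,K_\eps\ast w\big).
\]
This is the part of $\A$ through which a perturbation acts on the collapsing region. The next lemma says that perturbations grow at most polynomially in $\eps^{-1}$ once the radial part of this action is removed.

\begin{lemma}\label{lem:key}
Let $\eps$ be small and $u$ be admissible on $[0,\tau]$. If $w\in C([0,\tau];L^1)$ is a mild solution of $\partial_tw=\A w-\Sop\Pi w+\nabla\cdot F$, then
\[
\sup_{t\le\tau}\|w_t\|_1\le C\eps^{-32}\Big(\|w_0\|_1+\sup_{t\le\tau}\|F_t\|_1\Big).
\]
\end{lemma}

\begin{proof}
\emph{Step 1: the operator $\A^0=\A-\Sop$.} With $I=\Theta u\,K_\eps\ast v$, we have
\[
\A^0v=\Delta v-\nabla\cdot(v\,K_\eps\ast u)-\nabla\cdot\big((1-\Theta)u\,K_\eps\ast v\big)-\nabla\cdot(I-\zeta_\kappa\ast I).
\]
By Lemma~\ref{lem:adm}(a) and $\int rh=3$, the function $(1-\Theta)u$ and its gradient are bounded in $L^1\cap L^\infty$ uniformly in $\eps$. Since $|K_\eps|\le Cr^{-2}\in L^1+L^\infty$ and $\nabla\cdot K_\eps\ast v=-\chi\tilde v$, the third term has $L^1$ norm at most $C\|v\|_1$. Lemma~\ref{lem:adm}(a) and the bounds on $K_\eps$ and $\nabla K_\eps$ give $\|\nabla I\|_1\le C\eps^{-4}\|v\|_1$. Hence $\|I-\zeta_\kappa\ast I\|_1\le C\eps^2\|v\|_1$. By Lemma~\ref{lem:FP}, a solution of $\partial_tv=\A^0v+\nabla\cdot F$ satisfies
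\[
\|v_t\|_1\le\|v_0\|_1+C\eps^{-2}\sup_s\|F_s\|_1+C\int_0^t\big(1+(t-s)^{-1/2}\big)\|v_s\|_1\,ds .
\]
The singular Gr\"onwall lemma yields
\begin{equation}\label{eq:A0}
\sup_t\|v_t\|_1\le C\big(\|v_0\|_1+\eps^{-2}\sup_t\|F_t\|_1\big).
\end{equation}

\emph{Step 2: the remainder is non-radial.} Let $v$ be the solution of Step 1 with $v_0=w_0$, and let $f=w-v$. As $\A-\Sop\Pi=\A^0+\Sop\Pi^\perp$, we have
\begin{equation}\label{eq:f}
\partial_tf=\A^0f+\Sop\Pi^\perp w,\qquad f_0=0 .
\end{equation}
All these operators commute with $\Pi$, so $\Pi f=0$. Therefore $\Pi^\perp w=f+\Pi^\perp v$, and
\[
\partial_tf=\A f+\Sop\Pi^\perp v .
\]
The source $\Sop\Pi^\perp v$ is smooth, supported in $B_3$ and zero for $t\le t_0$. Its spherical averages vanish, so it vanishes at the origin. Its gradient is bounded by $C\kappa^{-2}\|u\|_\infty\|K_\eps\ast\Pi^\perp v\|_\infty\le C\eps^{-20}\|v\|_1$. By Lemma~\ref{lem:adm}(b),
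\[
|\Sop\Pi^\perp v|\le C\eps^{-23}\|v\|_1\,h\,\ind_{B_3}.
\]
Duhamel's formula, Corollary~\ref{cor:field} and Lemma~\ref{lem:adm}(a) now give
\[
\|K_\eps\ast f_t\|_\infty\le C\eps^{-5}\eps^{-23}\sup_s\|v_s\|_1 .
\]
The source in \eqref{eq:f} is the divergence of a field whose $L^1$ norm is at most $\|K_\eps\ast(f+\Pi^\perp v)\|_\infty$. Applying \eqref{eq:A0} to $f$, we get $\sup_t\|f_t\|_1\le C\eps^{-30}\sup_t\|v_t\|_1$. We conclude by applying \eqref{eq:A0} to $v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
We may assume that $N$ is large. Set $\eta=N^{-1/9}$ and $\delta=N^{-1/10}$, so that $\delta\le\eps^{100}$ and $\eta\eps^{-2}\le\delta$.

\paragraph{Step 1: an equation for the particles.} Let $\rho^N=\zeta_\eta\ast\mu^N$ and
\begin{equation}\label{eq:Z}
Z_t(x)=-\frac{\sqrt2}N\sum_{i=1}^N\int_0^t\nabla\zeta_\eta(x-X^{i,N}_s)\cdot dW^i_s .
\end{equation}
By Lemma~\ref{lem:noise}, the event
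\[
\Omega_N=\Big\{\|\rho^N_0-u_0\|_1+\sup_{t\le T}\|Z_t\|_{W^{1,1}}\le\delta\Big\}
\]
has the required probability. From now on we argue pathwise on $\Omega_N$. By It\^o's formula, $\rho=\rho^N-Z\in C([0,T];L^1)$ solves $\partial_t\rho=\F_\eps(\rho)+\nabla\cdot E$, where
\[
E=\nabla Z+\big[\rho\,K_\eps\ast\rho-\rho^NK_\eps\ast\rho^N\big]+\big[\rho^NK_\eps\ast\rho^N-\zeta_\eta\ast(\mu^NK_\eps\ast\mu^N)\big].
\]
The first two terms have $L^1$ norm at most $C\eps^{-2}\delta$. The value of the third at $x$ is
\[
\iiint\zeta_\eta(x-x')\,\zeta_\eta(y-y')\,\big[K_\eps(x-y)-K_\eps(x'-y')\big]\,\mu^N(dx')\,\mu^N(dy')\,dy .
\]
So \eqref{eq:osc} gives
\begin{equation}\label{eq:E}
\|E\|_1\le C\eps^{-2}\Big(\delta+\iint\min\Big(1,\frac\eta{|x-y|}\Big)\rho^N(x)\rho^N(y)\,dx\,dy\Big).
\end{equation}

\paragraph{Step 2: the radial profile.} Let $u$ solve
\[
\partial_tu=\F_\eps(u)+\nabla\cdot J,\qquad J=-\zeta_\kappa\ast\big(\Theta\,u\,K_\eps\ast\Pi(\rho-u)\big),
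\]
starting from $u_0$. The nonlinear terms are divergences of locally Lipschitz maps from $L^1$ to $L^1$. Hence there is a unique mild solution, which is radial and exists as long as its $L^1$ norm stays bounded. Put $w=\rho-u$, and let $\tau$ be the first time at which $\|w\|_1=\eps^{45}$, with $\tau=T$ if this does not happen before $T$. On $[0,\tau]$ we have $\|u\|_1\le3$ and
\[
\|J\|_{C^3}\le C\kappa^{-6}\eps^{-2}\|w\|_1\le C\eps^7 .
\]
So $u$ is admissible on $[0,\tau]$.

\paragraph{Step 3: closing the estimate.} By construction $\nabla\cdot J=\Sop\Pi w$, and thus
\[
\partial_tw=\A w-\Sop\Pi w+\nabla\cdot(E-w\,K_\eps\ast w).
\]
We have $\rho^N\le u+|w+Z|$. By Lemma~\ref{lem:adm}(a), the double integral in \eqref{eq:E} is at most $C\eta\eps^{-2}+\|w+Z\|_1^2$. Hence $\|E-w\,K_\eps\ast w\|_1\le C\eps^{-2}(\delta+\|w\|_1^2)$. For $w^*=\sup_{t\le\tau}\|w_t\|_1$, Lemma~\ref{lem:key} gives
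\[
w^*\le C\eps^{-34}\big(\delta+(w^*)^2\big).
\]
Since $w^*\le\eps^{45}$, the quadratic term is absorbed, and $w^*\le C\eps^{-34}\delta<\eps^{45}$. Therefore $\tau=T$ and
\[
\sup_{t\le T}\|\rho^N_t-u_t\|_1\le C\eps^{-34}\delta\le CN^{-0.066}.
\]
The bounds on $M[u]$ are those of Lemma~\ref{lem:adm}(c).

To get \eqref{eq:main}, note that $\|\mu^N-\rho^N\|_0\le\eta$ and $\|V_\eps\ast(\mu^N-\rho^N)\|_1\le\eta\|\nabla V_\eps\|_1\le C\eta/\eps$. By \eqref{eq:osc} and Lemma~\ref{lem:adm}(a),
\[
\|K_\eps\ast(\mu^N-u)\|_\infty\le C\eps^{-2}\big(\eta\eps^{-2}+\|\rho^N-u\|_1\big)\le CN^{-0.064}.
\]
As $0.064>1/16$, \eqref{eq:main} holds for $N$ large.

\paragraph{Step 4: proof of (i) and (ii).} By the Borel-Cantelli lemma, $\Omega_N$ occurs for all large $N$ almost surely. Since $M^{2\eps}\le M[u]\le\bar M$, transport along rays gives $\|u_t-\mu_t\|_0\le\omega_T(2\eps)$. This proves (i).

For (ii), let $t_N\to t$ in $[0,T]$. Then $\mu^N_{t_N}$, $\mu_{t_N}$ and $\tilde u_{t_N}$ converge weakly to $\mu_t$, which does not charge $\partial B_\varrho$. So their masses in $B_\varrho$ converge. Being radially decreasing, $\tilde u_{t_N}$ and $\bar u_{t_N}$ converge to $\bar u_t$ almost everywhere, hence in $L^1(\{r>\varrho\})$ by Scheff\'e's lemma. Together with \eqref{eq:main}, this gives (ii).
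\end{proof}

\subsection{Trajectorial propagation of chaos}

Consider the independent diffusions
\[
d\overline X^i_t=-\chi\,\bar M(t,|\overline X^i_t|)\,\frac{\overline X^i_t}{|\overline X^i_t|^3}\,dt+\sqrt2\,dW^i_t,\qquad\overline X^i_0=X^i_0 .
\]
The drift is $K\ast\mu_t$, and it is Lipschitz outside each neighbourhood of the origin. So $\overline X^i$ is defined up to $\tau_i=\lim_{\varrho\to0}\tau_i^\varrho$, where $\tau_i^\varrho$ is the hitting time of $\overline B_\varrho$. We set $\overline X^i_t=0$ for $t\ge\tau_i$.

\begin{proposition}\label{prop:traj}
Assume $(\mathbf A)$ and fix $i$ and $T$. Then $\sup_{t\le T\wedge\tau_i}|X^{i,N}_t-\overline X^i_t|\to0$ almost surely. On the event $\{\tau_i\le T,\ m(\tau_i)>0\}$, we also have $\sup_{\tau_i\le t\le T}|X^{i,N}_t|\to0$ in probability.
\end{proposition}

\begin{proof}
Write $X=X^{i,N}$. On $\Omega_N$, the drift of $X$ is within $N^{-1/16}$ of $-\chi\tilde M\hat x/r^2$, where $\tilde M=M[\tilde u]$. For $r\ge\varrho$ we have $|\tilde M-M[u]|\le C_\varrho\,\eps$, because $u$ is bounded away from the origin. Since $M^{2\eps}\le M[u]\le\bar M$, it follows that $\tilde M\to\bar M$ uniformly on $[0,T]\times[\varrho,\infty)$. Gr\"onwall's lemma gives almost sure convergence on $[0,T\wedge\tau_i^\varrho]$.

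The radial drift points inwards. For $t\ge s$, the norm of $X_t-\sqrt2(W^i_t-W^i_s)$ therefore grows at rate at most $N^{-1/16}$ whenever it exceeds $\sqrt2|W^i_t-W^i_s|$. Hence
\[
|X_t|\le|X_s|+2\sqrt2\sup_{s\le s'\le t}|W^i_{s'}-W^i_s|+TN^{-1/16},
\]
and $\overline X^i$ obeys the same bound before $\tau_i$. Taking $s=\tau_i^\varrho$ and letting $\varrho\to0$ proves the first claim.

For the second, let $a>0$, $\Gamma=\{\tau_i\le T,\ \chi m(\tau_i)\ge4\pi a\}$ and $\varrho\le a/5$. On $\Gamma\cap\Omega_N$, for $t\ge\tau_i$ and $r=|X_t|\le\varrho$, the drift of $|X_t|^4$ is
\[
20r^2-4\chi r\,\bar M(t,r)+o(1)\le20r^2-4ar+o(1)\le o(1),
\]
uniformly, because $m$ is nondecreasing. Outside $\Omega_N$ it is at most $C\eps^{-2}$. The event $\Gamma$ is measurable at the stopping time $\tau_i$, so optional stopping gives
\[
\varrho^4\,\PP\Big(\Gamma,\ \sup_{\tau_i\le t\le T}|X_t|\ge\varrho\Big)\le\EE\big[\ind_\Gamma\,(|X_{\tau_i}|\wedge\varrho)^4\big]+o(1).
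\]
The right-hand side tends to $0$ by the first claim. Finally, let $a\to0$.
\end{proof}

\appendix

\section{The stochastic terms}\label{app:noise}

\begin{lemma}\label{lem:noise}
Assume $(\mathbf A)$, and let $\eta=N^{-1/9}$, $\rho^N=\zeta_\eta\ast\mu^N$ and $Z$ be given by \eqref{eq:Z}. For every $p\ge1$,
\[
\PP\Big(\|\rho^N_0-u_0\|_1+\sup_{t\le T}\|Z_t\|_{W^{1,1}}>N^{-1/10}\Big)\le C_pN^{-p}.
\]
\end{lemma}

\begin{proof}
The Hilbert space $\mathcal H$ with norm $(\int\langle r\rangle^4(f^2+|\nabla f|^2))^{1/2}$ embeds in $W^{1,1}$, and $\|\nabla\zeta_\eta(\cdot-y)\|_{\mathcal H}\le C\eta^{-7/2}(1+|y|^2)$. The drift is bounded by $C\eps^{-2}$ and $u_0$ has moments of all orders. So $\sup_{t\le T}|X^{i,N}_t|$ is of order at most $\eps^{-2}$ in every $L^n(\Omega)$. The Burkholder-Davis-Gundy inequality in $\mathcal H$ gives, for $n\ge2$,
\[
\Big\|\sup_{t\le T}\|Z_t\|_{\mathcal H}\Big\|_{L^n(\Omega)}\le C_nN^{-1/2}\eta^{-7/2}\eps^{-4}=C_n\,\eta\,\eps^{-4}.
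\]
Likewise, $\rho^N_0-\zeta_\eta\ast u_0$ is an average of centred i.i.d.\ elements of $\mathcal H$, and its norm is of order at most $N^{-1/2}\eta^{-5/2}\le\eta$ in $L^n(\Omega)$. Finally $\|\zeta_\eta\ast u_0-u_0\|_1\le C\eta$. Since $\eta\,\eps^{-4}N^{1/10}\le N^{1/250-1/90}$, Markov's inequality with $n$ large concludes.
\end{proof}

\section{The minimal solution}\label{app:limit}

\begin{proof}[Proof of Proposition~\ref{prop:limit}]
\emph{Step 1: a comparison principle.} Let $M$ solve the equation in \eqref{eq:M} on a compact time interval. Let $\underline M$ be a bounded subsolution with $\underline M(t,0)=0$ and $0\le\partial_r\underline M\le Cr^2$, which is initially below $M$. Then $z=\underline M-M$ satisfies $z\le Cr^3$ and
\[
\partial_tz\le\partial_r^2z+\Big(\frac{\chi M}{r^2}-\frac2r\Big)\partial_rz+Cz^+ .
\]
The maximum principle on $\{r\ge\varrho\}$ gives $z\le C\varrho^3e^{Ct}$ there. Letting $\varrho\to0$, we obtain $\underline M\le M$.

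\smallskip
\emph{Step 2: proof of (i) and (ii).} The solution $u^\eps$ is a probability density, and \eqref{eq:k} with Lemma~\ref{lem:max} shows that it is radially decreasing. By \eqref{eq:gap} and Lemma~\ref{lem:radial}, $M^\eps$ increases as $\eps$ decreases. It solves
\[
\partial_tM^\eps=\partial_r^2M^\eps+\Big(\frac{\chi\tilde M^\eps}{r^2}-\frac2r\Big)\partial_rM^\eps ,
\]
whose coefficients are locally bounded in $\{r>0\}$ uniformly in $\eps$. Parabolic estimates show that $M^\eps$ and $\partial_rM^\eps$ converge locally uniformly. The measures $\tilde u^\eps_t$ and $u^\eps_t$ have the same weak limit, so $\tilde M^\eps\to\bar M$, and $\bar M$ solves \eqref{eq:M}. For $\eps\le1$ and $t\le T$ we have $0\le\frac1{4\pi}-M^\eps\le\frac1{4\pi}-M^1\le C\langle r\rangle^{-2}$. Hence no mass is lost at infinity and $\omega_T(\eps)\to0$.

Since $M^\eps-\tilde M^\eps=\eps^2r^2\tilde h^\eps\ge0$, each $M^\eps$ is a subsolution of \eqref{eq:M}. By Step 1, $\bar M$ lies below every solution. Before $T^*$, Step 1 also applies with $\underline M$ the mass function of the bounded classical solution, which gives (ii).

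\smallskip
\emph{Step 3: proof of (iii).} Shift the time under consideration to $0$. A direct computation shows that $\underline M=A(t)\,r^3/(r^3+\lambda(t))$, with $A=A_0e^{-\gamma t}$, is a subsolution if and only if
\begin{equation}\label{eq:sub}
-\lambda'\le\gamma\,(r^3+\lambda)+\frac{3\lambda\,(\chi A-6r)}{r^3+\lambda}.
\end{equation}
We set $L=\chi A_0$ and only consider times at which $A\ge A_0/2$.

First take $A_0=\bar M(0,0^+)>0$, $\lambda$ constant and $\gamma=18\lambda(12/L)^5$. For $r\le L/12$, both terms on the right of \eqref{eq:sub} are nonnegative. For $r\ge L/12$, their sum is at least $\gamma r^3-18\lambda/r^2\ge0$. Applying Step 1 and letting $\lambda\to0$, we get $\bar M(t,r)\ge A_0$ for all $t,r>0$. So $m$ is nondecreasing.

Now take $A_0=\bar M(0,r_0)$ with $L\ge48r_0$, and
\[
t_*=2r_0^3/L,\qquad\gamma=t_*^{-1}\log2,\qquad\lambda=r_0^3(1-t/t_*)^2 .
\]
Then $-\lambda'=L(\lambda/r_0^3)^{1/2}\le L$. For $r\le L/24$ we have $\chi A-6r\ge L/4$. The right-hand side of \eqref{eq:sub} is then at least $(3\gamma\lambda L)^{1/2}$, and this exceeds $-\lambda'$ because $\frac32\log2>1$. For $r\ge L/24\ge2r_0$, it is at least $\gamma r^3-18\lambda/r^2\ge(4\log2-\frac1{10})L\ge L$. Initially $\underline M\le A_0\min(1,r^3/r_0^3)\le\bar M$, since $\bar M$ is nondecreasing and $\bar M/r^3$ is decreasing in $r$. Applying Step 1 and letting $t\uparrow t_*$ gives $\bar M(t_*,r)\ge A_0/2$ for all $r>0$, as claimed.
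\end{proof}

\end{document}
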